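# Packing rainbow spanning trees in robust graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is NP-complete to decide whether a union of $k$ spanning trees, colored with $k$ edges of each color, splits into $k$ rainbow spanning trees. We show that the trivial upper bound $k$ is essentially the truth when degrees are $O(k)$ and the Nash-Williams inequalities hold with room to spare, as in complete graphs and nearly regular expanders.

For *every* coloring with at most $k$ edges per color, such a graph with $m$ edges has $k-O(\log^2 m)$ disjoint rainbow spanning trees. For $K_n$, this improves the bound $\Omega(n/\log n)$ of Carraher, Hartke and Horn to $n/2-O(\log^2 n)$. If each color has exactly $k$ edges, and no color or parallel class has more than $k/\mathrm{polylog}\,m$ edges at a vertex, then the graph decomposes into $k$ rainbow spanning trees. This holds already for polylogarithmic $k$.

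We also show that any two matroids of rank $r$ whose ground set partitions into $k$ bases in each have $\Omega(k/\sqrt r)$ disjoint common bases.

## 1 Introduction

The *packing number* $\gamma(M_1,M_2)$ of two matroids on the same ground set is the largest number of pairwise disjoint common bases. Suppose that the ground set partitions into $k$ bases in each matroid. Then $\gamma(M_1,M_2)\le k$, and the matroid intersection theorem gives $\gamma(M_1,M_2)\ge1$. Rota's basis conjecture and Woodall's conjecture are both questions about where in this range the truth lies. Bérczi, Csáji and Király [2] ask for lower bounds on the packing number, and for the borderline between tractable and intractable instances.

We mainly consider a graphic matroid and a partition matroid. Their common bases are the *rainbow* spanning trees of an edge-colored graph, that is, the spanning trees with no repeated color.

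**Previous work.** Packing common bases is hard in the oracle model [3]. Decomposing a graph into rainbow spanning trees is NP-complete, even for a union of two spanning trees with two edges of each color [2, 13].

Most positive results concern complete graphs. If each color appears at most $n/2$ times in $K_n$, then there are two disjoint rainbow spanning trees for $n\ge5$ [1]. Carraher, Hartke and Horn [5] raised this to $\Omega(n/\log n)$, which appears to be the best known bound for such colorings. For proper colorings, Montgomery, Pokrovskiy and Sudakov [17] obtained $(1-o(1))n/2$ trees. For 1-factorizations of large complete graphs, Glock, Kühn, Montgomery and Osthus [10] found a decomposition into isomorphic rainbow spanning trees, settling the Brualdi–Hollingsworth conjecture [4] for large $n$.

Horn and Nelsen [12] treated graphs of minimum degree $\delta$ and spectral gap $\lambda$. They found $\Omega(\delta\lambda/\log n)$ trees when color classes have at most $\delta\lambda/2$ edges. Recently, M. Kühn [14] proved Rota's conjecture for uniformly random spanning trees, and for a class of pseudorandom families.

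**Our results.** A graph $G=(V,E)$ with $n$ vertices and $m=k(n-1)$ edges is a union of $k$ spanning trees exactly when every nonempty $W\subseteq V$ spans at most $k(|W|-1)$ edges. For $0<\rho\le 1/2$, we call $G$ *$\rho$-robust* if its maximum degree is at most $k/\rho$ and

$$|E[W]|\le k(|W|-1)-\rho k\min\{|W|-1,\ n-|W|\}\qquad(\emptyset\ne W\subseteq V).\tag{1}$$

Our first main result (Theorem 4) assumes only that color classes have at most $k$ edges. It gives $k-O(\rho^{-7}\log^2m)$ disjoint rainbow spanning trees. For complete graphs and regular expanders, the logarithmic *factor* lost in [5, 12] thus becomes an additive term.

Our second main result (Theorem 7) is exact. Suppose that each color has exactly $k$ edges, as in the hard instances of [2], and that no color or parallel class is concentrated at a vertex. Then $G$ decomposes into $k$ rainbow spanning trees. Unlike the decomposition theorems of [10, 14], this applies to sparse graphs. Both proofs yield randomized polynomial algorithms.

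For arbitrary matroids of rank $r$, we prove $\gamma(M_1,M_2)\ge\frac12\lfloor k/\sqrt{2r}\rfloor$ (Theorem 17). We do not obtain a bound independent of the rank in this generality. We also leave open whether the condition on colors at a vertex can be dropped from Theorem 7.

Several ingredients come from earlier work. Looking for a rainbow tree inside a sparse random piece is the method of [5, 12]. Matrix martingales were applied to random spanning trees by Kyng and Song [15]. Kühn [14] also builds small seed trees and attaches the remaining vertices as leaves, using a triangle decomposition theorem. We instead give whole groups of seeds the same vertices and colors, so that flows and Kőnig's theorem suffice, in the spirit of Davies and McDiarmid [7].

**Paper organization.** Section 2 collects notation and tools. Section 3 proves the two main theorems. Section 4 gives applications and the bound for arbitrary matroids.

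## 2 Preliminaries

**General notation.** Graphs may have parallel edges but no loops. We assume $m\ge2$, and logarithms are to base 2. The edges spanned by $W$ form $E[W]$, and those with exactly one end in $W$ form $\delta(W)$. We identify a color with its set of edges and write $x(F)=\sum_{e\in F}x_e$.

For $x\in\mathbb R^E$, let $L(x)=\sum_{e=uv}x_e(\chi_u-\chi_v)(\chi_u-\chi_v)^T$ be the Laplacian. With $\|\cdot\|$ the operator norm,

$$|x(\delta(v))|\le\|L(x)\|,\qquad |x(\delta(W))|\le\|L(x)\|\,|W|.\tag{2}$$

If $x\ge0$, then $L(x)$ is positive semidefinite, with norm at most twice the maximum weighted degree. The *expansion* of a weighted graph is the minimum of $x(\delta(W))/|W|$ over nonempty sets containing at most half of the vertices.

**Rainbow spanning trees.** We use the following case of Edmonds' description of the matroid intersection polytope [8].

**Lemma 1.** *Let $x\ge0$ satisfy $x(E)=n-1$, $x(E[W])\le|W|-1$ for all nonempty $W$, and $x(c)\le1$ for all colors $c$. Then $x$ is a convex combination of rainbow spanning trees.*

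**Orientations.** Each edge gives two opposite arcs, which inherit its color. A *fractional orientation* $w$ assigns them nonnegative weights summing to 1. Let $w^{in}(v)$ be the weight entering $v$. By Hakimi's theorem [11], a vector $b$ with $b(V)=|E|$ equals $w^{in}$ for some $w$ if and only if $|E[W]|\le b(W)$ for all $W$. If $b$ is integral, then $w$ can be chosen integral.

**Lemma 2.** *Let a graph have expansion at least $\phi$ and a fractional orientation $w$ with all weights at least $\alpha$. If $b$ is integral, $b(V)=|E|$, and $|b(v)-w^{in}(v)|\le\alpha\phi$ for all $v$, then some orientation has in-degrees $b$.*

*Proof.* We have $w^{in}(W)\ge|E[W]|+\alpha|\delta(W)|$. Since $b$ and $w^{in}$ have the same total,
$$|b(W)-w^{in}(W)|\le\alpha\phi\min\{|W|,|V\setminus W|\}\le\alpha|\delta(W)|.$$
So Hakimi's condition holds. ∎

**Concentration.** *With high probability* (w.h.p.) means with failure probability at most $m^{-A}$. The constant $A$ may be chosen as large as we wish, at the expense of the constants in $O(\cdot)$. We use the inequalities of Chernoff and McDiarmid, and Tropp's matrix Freedman inequality [18] in the following form.

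**Lemma 3.** *Let $X_1,X_2,\dots$ be martingale differences that are symmetric matrices of order at most $2n$. Suppose that $\|X_i\|\le a$ and $\|\sum_i\mathbb E[X_i^2\mid\text{past}]\|\le v$ always hold. Then w.h.p. all partial sums have norm $O(\sqrt{v\log m}+a\log m)$.*

In particular, let $Y_i$ be independent and positive semidefinite, with $\|Y_i\|\le a$ and $\|\sum\mathbb EY_i\|\le d$, where $d\ge a\log m$. Since $Y_i^2\preceq aY_i$, w.h.p.

$$\Big\|\sum(Y_i-\mathbb EY_i)\Big\|=O\big(\sqrt{ad\log m}\big).\tag{3}$$

Suppose now that a weighted graph is a sum of independent random parts of maximum degree at most $a$, and that its expectation has maximum degree at most $d$. By (2) and (3), w.h.p. its degrees and its expansion are within $O(\sqrt{ad\log m})$ of those of the expectation. We call this the *sampling bound*.

## 3 Packing rainbow spanning trees

### 3.1 Arbitrary colorings

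We remove random rainbow spanning trees one at a time. Every remaining edge is removed with almost exactly the same probability, so the rescaled remainder is almost a martingale.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Let $G$ be a $\rho$-robust graph with $m=k(n-1)$ edges, colored with at most $k$ edges of each color. Then $G$ has at least $k-C\rho^{-7}\log^2m$ pairwise disjoint rainbow spanning trees.*

*Proof.* Let $y_k$ be the vector with all entries $1/k$.

**Claim 5.** *If $x\ge0$, $x(E)=n-1$ and $\|L(x-y_k)\|\le\rho/2$, then $x(E[W])\le|W|-1$ for all nonempty $W$.*

*Proof.* Put $u=x-y_k$, so that $u(E)=0$. For $U\subseteq V$, the $u$-weights of $E[U]$ and of $E[U]\cup\delta(U)$ are $\frac12\big(\sum_{v\in U}u(\delta(v))\mp u(\delta(U))\big)$. By (2), both have absolute value at most $\rho|U|/2$. Taking $U=W$ and $U=V\setminus W$, we get for $|W|\ge2$ that
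$$u(E[W])\le\tfrac\rho2\min\{|W|,n-|W|\}\le\rho\min\{|W|-1,n-|W|\}.$$
Now apply (1). ∎

Put $D=\lceil C_1\rho^{-3}\log m\rceil$ and $d_0=\lceil C_2\rho^{-4}D\log m\rceil$, where $C_1\ll C_2$ are large constants. We may assume $k>d_0$. After removing $k-d$ trees, let $E_d$ be the remaining edge set and put $y_d=\chi_{E_d}/d$. We maintain two properties:

$$\text{each color has at most $d$ edges in $E_d$},\qquad \|L(y_d-y_k)\|\le\rho/4.\tag{4}$$

**Claim 6.** *If (4) holds, then there is a random rainbow spanning tree $T\subseteq E_d$ with these properties:*

1. *$T$ contains every color that has $d$ edges in $E_d$.*
2. *$T$ has maximum degree at most $2D/\rho$.*
3. *The vector $z_d=\mathbb E\chi_T$ has weighted degrees at most $2/\rho$, and $\|z_d-y_d\|_1\le2nm^{-10}$.*

*Proof.* Merge two color classes of $E_d$ as long as some two have total size at most $d$. Afterwards at most one class has size at most $d/2$.

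The numbers $D|c|/d$, over the merged classes $c$, have the integer sum $D(n-1)$. Round each randomly up or down to an integer $D_c$, preserving the sum and all expectations. Draw $D_c$ edges from $c$, independently and uniformly. Let $x_e$ be the number of times $e$ is drawn, divided by $D$. Then $\mathbb Ex=y_d$ and $x(E)=n-1$. Also $x(c)\le1$, with equality if $|c|=d$.

Given the numbers $D_c$, the mean $\bar x$ of $x$ satisfies $|\bar x_e-1/d|\le1/(D|c|)$ for $e\in c$. This is at most $2/(Dd)$ outside one class, and the total deviation on that class is at most $1/D$. As $y_d$ has degrees at most $2/\rho$, we get $\|L(\bar x-y_d)\|=O(1/(\rho D))$. By (3), w.h.p. $\|L(x-\bar x)\|=O(\sqrt{\log m/(\rho D)})$.

Hence $\|L(x-y_d)\|\le\rho/4$ with probability at least $1-m^{-10}$. Condition on this event, which changes the mean of $x$ by at most $2nm^{-10}$ in $\ell_1$-norm. By Claim 5 and Lemma 1, $x$ is a convex combination of rainbow spanning trees. Sample $T$ from this combination.

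The first property follows from $x(c)=1$. The vector $x$ has degrees at most $2/\rho$ and nonzero entries at least $1/D$, which gives the other two. ∎

Put $E_{d-1}=E_d\setminus T$. The first part of (4) is preserved, and

$$y_{d-1}-y_d=\frac{y_d-z_d}{d-1}+\frac{z_d-\chi_T}{d-1}.$$

Stop when $d=d_0$ or when the second part of (4) fails. Over the whole process, the first terms contribute at most $4nkm^{-10}\le\rho/8$ to $\|L(y_d-y_k)\|$.

The Laplacians of the second terms are martingale differences of norm $O(D/(\rho d_0))$. Since
$$\mathbb E\,L(\chi_T)^2\preceq(4D/\rho)L(z_d),$$
their conditional variances sum to a matrix of norm $\sum_{d>d_0}O(D/(\rho^2d^2))=O(D/(\rho^2d_0))$. By Lemma 3, w.h.p. their partial sums have norm
$$O\left(\sqrt{\frac{D\log m}{\rho^2d_0}}+\frac{D\log m}{\rho d_0}\right)\le\frac\rho8.$$
So w.h.p. the process reaches $d_0$ and produces $k-d_0$ trees. ∎

Some loss is unavoidable under these hypotheses. Take $K_4$ with each edge repeated $j$ times, colored by its three perfect matchings. This graph is $\frac12$-robust with $k=2j$. Its rainbow spanning trees are stars, and a decomposition would need $j/2$ stars at each vertex. So none exists when $j$ is odd.

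### 3.2 Exact decompositions

**Theorem 7.** *There is an absolute constant $C$ with the following property. Let $G$ be a $\rho$-robust graph with $m=k(n-1)$ edges, colored with exactly $k$ edges of each color. Suppose that any two vertices are joined by at most $\Delta$ edges, that each vertex meets at most $\Delta$ edges of each color, and that*
$$k\ge\Delta\,(\rho^{-1}\log m)^C.$$
*Then $E$ can be partitioned into $k$ rainbow spanning trees.*

*Proof.* Put $\varepsilon=\rho/\log m$. Then $G$ is $\varepsilon$-robust, $\log m\le1/\varepsilon$, and $\Delta\le\varepsilon^Ck$. Since $m\ge k\ge2^C$, we have $\varepsilon\le1/C$. We take $C$ large, so that $\varepsilon$ is as small as we need. Constants in $O(\cdot)$ do not depend on $C$.

Call the $n$ vertices and the $n-1$ colors *nodes*. We regard each arc also as an edge joining its head to its color. In this way a set of arcs becomes a bipartite graph on the nodes.

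**Claim 8.** *The graph $G$ has minimum degree at least $k$ and expansion at least $\varepsilon k$. It has a fractional orientation $w$ with all weights at least $\varepsilon^2/2$ and with $w^{in}(v)=k(1-1/n)$ for all $v$. The bipartite graph $\Gamma$ of all arcs, weighted by $w$, has expansion at least $\varepsilon^4k$.*

*Proof.* For $1\le|W|\le n/2$, applying (1) to $W$ and to $V\setminus W$ gives $|\delta(W)|\ge k+\varepsilon k(|W|-1)$. This proves the first sentence.

Give each arc weight $\alpha=\varepsilon^2/2$, and distribute the remaining $1-2\alpha$ of each edge by Hakimi's theorem. This is possible if
$$|E[W]|+\alpha|\delta(W)|\le k(1-1/n)|W|$$
for all nonempty $W$. By (1), the right side exceeds $|E[W]|$ by at least
$$k(1-|W|/n)+\varepsilon k\min\{|W|-1,n-|W|\}\ge\tfrac12\varepsilon k\min\{|W|,n-|W|\}.$$
By the degree bound, this is at least $\alpha|\delta(W)|$.

Let $Y$ be a set of nodes whose cut in $\Gamma$ has weight $t$, and put $W=Y\cap V$. After complementing $Y$, we may assume $|W|\le n/2$. Each edge of $\delta(W)$ has an arc in the cut, so $t\ge\varepsilon^3k|W|/2$. Comparing degrees gives $t\ge k|Y\setminus V|-k|W|$. Hence $|Y|\le5t/(\varepsilon^3k)$. ∎

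In particular, $n\ge k/\Delta\ge\varepsilon^{-C}$. Set

$$\eta=\varepsilon^8,\qquad D=\varepsilon^{-20},\qquad s=\lceil\varepsilon^{35}n\rceil,\qquad\sigma=s/n,\qquad q=\lceil\sigma^{-4}\rceil.$$

We build the trees in $q$ groups. Their sizes $K_g\in\{\lfloor k/q\rfloor,\lceil k/q\rceil\}$ sum to $k$.

The *core* of group $g$ consists of a set $S_g$ of $s$ vertices and a set $J_g$ of $s-1$ colors. Let $G_g$ be the graph on $S_g$ formed by the edges with colors in $J_g$. A *seed* of $g$ is a rainbow spanning tree of $G_g$, so it uses each color of $J_g$ once. An arc is *admissible* for $g$ if its tail is in $S_g$, its head is outside $S_g$, and its color is outside $J_g$.

It suffices to find $K_g$ seeds for each $g$, all edge-disjoint, and to orient and partition the other edges into sets $A_1,\dots,A_q$ such that

$$\text{$A_g$ consists of arcs admissible for $g$ and has degree $K_g$ at every node outside the core of $g$.}\tag{5}$$

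Indeed, Kőnig's theorem then splits $A_g$ into $K_g$ perfect matchings between $V\setminus S_g$ and the colors outside $J_g$. Such a matching attaches each vertex of $V\setminus S_g$ to $S_g$ as a leaf. It therefore extends any seed of $g$ to a rainbow spanning tree of $G$.

For $g\ne h$, let $N_{gh}$ be the set of nodes outside both cores. Let $\Gamma_{gh}$ be the subgraph of $\Gamma$ on $N_{gh}$ formed by the arcs admissible for both groups.

**Claim 9.** *If all sets $S_g$ and $J_g$ are chosen independently and uniformly, then w.h.p. the following hold.*

*(a) Each arc is admissible for $(1\pm O(\sigma))\sigma q$ groups. Each edge lies in at most $2\sigma^3q$ of the graphs $G_g$. Each node lies in at most $2\sigma q$ cores.*

*(b) In $G_g$, each color of $J_g$ has $(1\pm\sigma)\sigma^2k$ edges, and the arcs entering each vertex have total weight $(1\pm\sigma)\sigma^2k$. The maximum degree of $G_g$ is at most $2\sigma^2k/\varepsilon$, and its expansion is at least $\varepsilon^5\sigma^2k$.*

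*(c) The graph $\Gamma_{gh}$ has degrees $(1\pm O(\sigma))\sigma^2k$ and expansion at least $(\varepsilon^4-O(\sigma))\sigma^2k$.*

*Proof.* Part (a) follows from Chernoff's inequality, since the cores are independent and $\sigma^3q\ge1/\sigma$.

The other statements involve at most two cores. We may prove them in the model where vertices join each $S_g$ independently with probability $\sigma$, and colors join each $J_g$ independently with probability $(s-1)/(n-1)$. The required sizes are the most likely ones, so conditioning on them multiplies failure probabilities by at most $(n+1)^4$.

Fix a node. Count, with or without weights, the edges or arcs at that node whose other vertices and color lie in prescribed positions relative to the cores. At most $k/\varepsilon$ edges are involved, and any other node affects at most $\Delta$ of them. By McDiarmid's inequality, w.h.p. the count is within $O(\sqrt{k\Delta\log m/\varepsilon})\le\sigma^4k$ of its mean. This proves all degree statements. It also shows that each $v\in S_g$ has degree at least $(1-\sigma)\sigma\deg(v)$ in $G[S_g]$.

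For the expansion in (c), first keep the arcs of $\Gamma$ whose tail is in $S_g\cap S_h$. The arcs with a given tail form a part of maximum degree at most $\Delta$ in $\Gamma$. By the sampling bound, the resulting graph has expansion at least $(\varepsilon^4-\sigma)\sigma^2k$. By the counting above, deleting the nodes outside $N_{gh}$ costs each remaining node weight $O(\sigma^3k)$. This gives (c).

It remains to bound the expansion of $G_g$. Write $S=S_g$. Let $\Lambda$ be the diagonal degree matrix of $G$, let $A$ be its adjacency matrix, and put $B=\Lambda^{-1/2}A\Lambda^{-1/2}$. The conductance of $G$ is at least $\varepsilon^2$. By Cheeger's inequality [6], the second largest eigenvalue of $B$ is at most $1-\lambda$, where $\lambda=\varepsilon^4/2$.

Let $M$ be obtained from the spectral decomposition of $B$ by omitting the top eigenvalue and all negative eigenvalues. Then $B$ is at most $M$ plus a matrix of rank one. Moreover $\|M\|\le1-\lambda$ and
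$$M_{vv}^2\le(M^2)_{vv}\le(B^2)_{vv}\le\Delta/k.$$
The principal submatrix $M[S]$ has the same norm as $\sum_{v\in S}M^{1/2}\chi_v\chi_v^TM^{1/2}$. This sum has mean $\sigma M$, and its terms have norm $M_{vv}$. By (3), w.h.p. $\|M[S]\|\le\sigma(1-3\lambda/4)$. The same bound then holds for the second largest eigenvalue of $B[S]$.

Together with the degrees in $G[S]$, this shows that the second smallest eigenvalue of $\Lambda[S]^{-1/2}L(G[S])\Lambda[S]^{-1/2}$ is at least $\sigma\lambda/2$. Hence each $W\subseteq S$ with $|W|\le|S|/2$ is left by at least
$$\frac{\sigma\lambda}2\min_{t\in\mathbb R}\sum_{v\in S}\deg(v)(\chi_W(v)-t)^2\ge\frac{\sigma\lambda k}4|W|$$
edges of $G[S]$. Finally, choose $J_g$. Each color is a part of maximum degree at most $\Delta$, so the sampling bound gives (b). ∎

Fix cores as in Claim 9. Give each group $g$ a collection of $K_g$ initially empty *pieces*. Independently for each edge $e$, choose exactly one of the following outcomes.

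- For each $g$ with $e\in G_g$ and each piece of $g$, put $e$ into that piece with probability $D/(\sigma^2k)$. By Claim 9(a), these probabilities sum to at most $4\sigma D\le\eta$.
- With probability $\eta$, put $e$ into a reserve $R$.
- Otherwise call $e$ *ordinary*, and orient it at random according to $w$.

Independently of this, *label* each of the two arcs of $e$ by a uniformly random pair of distinct groups for which it is admissible. The next three claims hold simultaneously w.h.p.

**Claim 10.** *Every piece of every group $g$ contains a seed of $g$.*

*Proof.* Let $P$ be the piece. Apply the sampling bound to its edges and to its arcs, using Claim 9(b). Each color of $J_g$ has $(1\pm O(\varepsilon^9))D$ edges in $P$, and the arcs of $P$ entering any vertex of $S_g$ have weight $(1\pm O(\varepsilon^9))D$. The expansion of $P$ is at least $\varepsilon^5D/2$. Any two vertices are joined by at most one edge of $P$ in expectation, hence by $O(\log m)$ edges w.h.p.

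Put $x_e=1/|P\cap c|$ for $e\in P\cap c$. Then $x(c)=1$ for each $c\in J_g$, and $x(P)=s-1$. Give an arc $a$ of $e$ the weight $w(a)x_e$. Each vertex then has entering weight $1\pm O(\varepsilon^9)$. If $U\subseteq S_g$ and $|U|\le s/2$, then the arcs entering $U$ and the arcs leaving $U$ each have weight at least $\varepsilon^8|U|$.

We check that $x(E[W])\le|W|-1$ for all nonempty $W\subseteq S_g$.

- If $|W|<2\varepsilon^{-8}$, this holds because the weight between any two vertices is at most $\varepsilon^{18}$.
- If $2\varepsilon^{-8}\le|W|\le s/2$, then $x(E[W])\le(1+O(\varepsilon^9)-\varepsilon^8)|W|\le|W|-1$.
- If $|W|>s/2$, then the edges meeting $U=S_g\setminus W$ have weight at least $(1-O(\varepsilon^9)+\varepsilon^8)|U|\ge|U|$. So $x(E[W])\le s-1-|U|=|W|-1$.

Lemma 1 now gives a seed. ∎

Fix one seed in each piece. For a node $z$, let $I(z)$ be the set of groups whose core does not contain $z$.

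**Claim 11.** *The edges outside the seeds have an orientation that agrees with the chosen one on ordinary edges and has degree $\sum_{g\in I(z)}K_g$ at every node $z$.*

*Proof.* For a color the condition is automatic, since it appears once in each seed whose core contains it. For vertices, the required in-degrees are $k-O(\sigma k)$. They sum to $k(n-s)$, which is the number of edges outside the seeds.

Each vertex meets $O(\sigma Dk/\varepsilon)=O(\varepsilon^{14}k)$ edges of pieces. Orient the unused ones arbitrarily. By Chernoff's inequality, the number of ordinary arcs entering $v$, plus the $w$-weight of the arcs of $R$ entering $v$, is $k\pm O(\varepsilon^{14}k)$. So the in-degrees required of $R$ are within $O(\varepsilon^{14}k)$ of those given by $w$.

By the sampling bound, $R$ has expansion at least $\eta\varepsilon k/2$. Lemma 2 with $\alpha=\varepsilon^2/2$ tolerates errors up to $\varepsilon^{11}k/4$, so it orients $R$ as required. ∎

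Let $F_{gh}$ be the set of arcs of this orientation with label $\{g,h\}$, viewed as a bipartite graph on $N_{gh}$. Put $d=k/\binom q2$.

**Claim 12.** *Every $F_{gh}$ has degrees $(1\pm O(\varepsilon^6))d$ and expansion at least $\varepsilon^4d/2$.*

*Proof.* An arc $a$ of $\Gamma_{gh}$ receives the label $\{g,h\}$ with probability $(1\pm O(\sigma))/(\sigma^2\binom q2)$. Its edge is ordinary and oriented as $a$ with probability $(1-O(\eta))w(a)$. At most one arc of each edge lies in $\Gamma_{gh}$, so these choices are independent for different arcs.

By Claim 9(c) and the sampling bound, the ordinary arcs of $F_{gh}$ have degrees $(1\pm O(\eta))d$ and expansion at least $\varepsilon^4d/2$.

The edge of $a$ fails to be ordinary with probability at most $2\eta\le4\varepsilon^6w(a)$. Hence all arcs with label $\{g,h\}$ on non-ordinary edges together have degrees $O(\varepsilon^6d)$. This holds regardless of which of them the orientation uses. ∎

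**Claim 13.** *Each $F_{gh}$ can be divided between $A_g$ and $A_h$ so that (5) holds.*

*Proof.* Let $d_{gh}(z)$ be the degree of $z$ in $F_{gh}$. We first choose integers $b_{gh}(z)$, for ordered pairs of distinct $g,h\in I(z)$. They will be the degrees of the part of $F_{gh}$ given to $A_g$. We require

$$b_{gh}(z)+b_{hg}(z)=d_{gh}(z),\qquad\sum_hb_{gh}(z)=K_g,\qquad b_{gh}(z)=\tfrac12d_{gh}(z)\pm O(\varepsilon^6d).\tag{6}$$

Put $e_g(z)=K_g-\frac12\sum_hd_{gh}(z)$. By Claim 11, these numbers sum to zero over $g\in I(z)$. By Claims 9(a) and 12, each has size $O(\varepsilon^6k/q)$. Therefore
$$b_{gh}(z)=\tfrac12d_{gh}(z)+\frac{e_g(z)-e_h(z)}{|I(z)|}$$
is a real solution of (6). For fixed $z$, the matrix of the equations is the incidence matrix of a bipartite graph. So we can round each entry up or down to get an integral solution.

We also need the prescribed degrees to have equal sums on the two sides of each $F_{gh}$. Define
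$$\beta_{gh}=\sum_{\text{vertices }v\in N_{gh}}b_{gh}(v)-\sum_{\text{colors }c\in N_{gh}}b_{gh}(c).$$
Then $\beta_{gh}=-\beta_{hg}$ and $|\beta_{gh}|=O(\varepsilon^6dn)$. Each core omits $n-s$ vertices and $n-s$ colors, so $\sum_h\beta_{gh}=0$. Thus $\beta$ is an integral circulation on the complete graph of groups.

We write $\beta$ as a combination of unit circulations around triangles. Giving the triangle $g\to h\to f\to g$ the coefficient $(\beta_{gh}+\beta_{hf}+\beta_{fg})/q$, once for each unordered triple, yields exactly $\beta$. Round these coefficients to integers. What remains is an integral circulation with entries at most $q$ in absolute value. It is a combination of the triangles through group 1, with its own entries as coefficients. So $\beta$ is an integral combination of triangles, with coefficients of size $O(\varepsilon^6dn/q+q)$.

For each triangle, at least $n/2$ vertices lie outside its three cores. Split the coefficient of the triangle as evenly as possible into integers $\tau(v)$, one for each such vertex $v$. Subtract $\tau(v)$ times the triangle from the array $(b_{gh}(v))_{g,h}$. This preserves the equations in (6) and makes $\beta=0$. Each entry changes by $O(\varepsilon^6d+q^2/n+q)=O(\varepsilon^6d)$, so (6) still holds.

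Now apply Lemma 2 to $F_{gh}$, with all weights $1/2$. Prescribe in-degree $b_{gh}(v)$ at each vertex $v$ and $b_{hg}(c)$ at each color $c$. These numbers sum to $|F_{gh}|$ because $\beta_{gh}=0$. Their errors $O(\varepsilon^6d)$ are below the tolerance $\varepsilon^4d/4$ given by Claim 12.

Give the edges directed towards vertices to $A_g$, and the others to $A_h$. Then $A_g$ receives degree $b_{gh}(z)$ at every node $z\in N_{gh}$, and (5) follows from (6). ∎

Claims 10 and 13 provide the seeds and the sets $A_g$, which proves the theorem. ∎

## 4 Further results

### 4.1 Complete graphs, expanders and Rota's conjecture

**Lemma 14.** *Let $0<\phi\le1$, and let $G$ have $k(n-1)$ edges and expansion at least $\phi k$. Suppose that all degrees are $2k\pm\phi k/4$ and all edge multiplicities are at most $\phi k/8$. Then $G$ is $\phi/4$-robust.*

*Proof.* The degree bound is immediate. If $|W|<8/\phi$, the multiplicity bound gives $|E[W]|\le k(|W|-1)/2$.

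If $8/\phi\le|W|\le n/2$, counting degrees gives
$$|E[W]|\le(1-3\phi/8)k|W|\le k(|W|-1)-\phi k|W|/4.$$
If $|W|>n/2$, then at least $(1+3\phi/8)k(n-|W|)$ edges meet $V\setminus W$. In each case (1) follows. ∎

**Corollary 15.** *Fix $0<\phi\le1$. Let $G$ be a simple $d$-regular graph with expansion at least $\phi d$, and put $k=\lfloor m/(n-1)\rfloor$. Every coloring of $G$ with at most $k$ edges per color has $k-O_\phi(\log^2n)$ disjoint rainbow spanning trees. In particular, every coloring of $K_n$ with at most $n/2$ edges per color has $n/2-O(\log^2n)$ of them.*

*Proof.* We may assume that $d$ is large in terms of $\phi$. By Vizing's theorem, three matchings together contain at least $n$ edges. Delete some of these edges so that exactly $k(n-1)$ edges remain. Since $d=2k+O(1)$, Lemma 14 and Theorem 4 apply. ∎

By Lemma 14, Theorem 7 applies to nearly regular expanders with $k(n-1)$ edges and polylogarithmic degree. It also applies to $K_{2k}$, where it extends the Brualdi–Hollingsworth statement for large $k$. The color classes need not be perfect matchings: any classes with $k$ edges and maximum degree at most $k/\log^{O(1)}k$ will do.

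Taking $k=n-1$, with spanning trees as the color classes, gives a case of Rota's conjecture.

**Corollary 16.** *Let $n-1$ spanning trees on the same $n$ vertices have a $\rho$-robust union. Suppose that the degrees of the trees and the edge multiplicities of the union are at most $(n-1)(\rho/(2\log n))^C$. Then the union decomposes into $n-1$ spanning trees, each containing one edge of every given tree.* ∎

For independent uniformly random trees, degrees and multiplicities are $O(\log n)$ w.h.p. Conditioning each tree on the degree bound preserves symmetry. The sampling bound and Lemma 14 then show that the union is $\Omega(1)$-robust w.h.p. So Corollary 16 includes the random case treated in [14].

### 4.2 Packing common bases

Let $P$ be the convex hull of the common bases of two matroids. Their *fractional packing number* is the largest real $k$ for which $kP$ contains a vector $z\le\mathbf 1$. It is an upper bound on $\gamma(M_1,M_2)$. If the ground set partitions into $k$ bases in each matroid, then it equals $k$ by [8].

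The next proof uses the vertex counting argument of iterative rounding [16]. Up to the constant, the bound extends the $\sqrt r$ bound of Geelen and Webb [9] from Rota's setting to all pairs of matroids.

**Theorem 17.** *Two matroids of rank $r\ge1$ with fractional packing number $k$ have at least $\frac12\lfloor k/\sqrt{2r}\rfloor$ pairwise disjoint common bases.*

*Proof.* Put $t=\lfloor k/\sqrt{2r}\rfloor$ and assume $t\ge1$. Take $z\in kP$ with $z\le\mathbf1$. Let $(x^1,\dots,x^t)$ be a vertex of the nonempty polytope
$$\Big\{(x^1,\dots,x^t):\ x^i\in\tfrac ktP,\ \sum_ix^i=z\Big\}.$$

Fix $i$ and one of the two matroids. By uncrossing, the rank constraints tight at $x^i$ are spanned by those of a chain. Members of the chain with different intersections with the support of $x^i$ have different ranks. So, on that support, these constraints span a space of dimension at most $r$.

Hence the vertex has at most $|\operatorname{supp}z|+2rt$ positive coordinates. At most $2rt$ elements therefore lie in the supports of two or more of the $x^i$. Each such element $e$ satisfies $\sum_{i<j}x^i_ex^j_e\le1/2$.

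Choose independent random common bases $B_i$ with $\Pr(e\in B_i)=\frac tkx^i_e$. The expected number of intersecting pairs is at most
$$\frac{t^2}{k^2}\cdot\frac{2rt}2\le\frac t2.$$
Discarding one base from each intersecting pair leaves at least $t/2$ bases in expectation. ∎

All steps can be carried out in polynomial time with independence oracles. This gives a randomized $O(\sqrt r)$-approximation for packing common bases. In particular, it gives an $O(\sqrt n)$-approximation for packing rainbow spanning trees in arbitrary graphs.
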